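\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hem}{\overline{\mathbb S_+}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}

\title{Directional delays of Fisher--KPP fronts across a semipermeable
interface: a short proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wang's theorems on Fisher--KPP
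fronts that start from compactly supported data and cross a planar
semipermeable interface in $\R^N$, $N\ge2$. The method of images removes
the interface, and the nonlinearity is then treated as a source in the
heat equation. Subtracting Duhamel's formula at two points symmetric
about the front determines the leading edge. One pair of stationary
barriers turns this estimate into convergence to the critical wave.
The same tools give the ordering in the resistance and the
strong-resistance asymptotics. Some conclusions come out stronger:
the convergence is uniform on the closed hemisphere of directions,
the amplitude is H\"older continuous with every exponent below one,
and the transition near the equator at large resistance is explicit.
\end{abstract}

\section{Introduction and main results}

A Fisher--KPP front that has crossed a semipermeable membrane recovers
its speed, but its position remains shifted. For compactly supported
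data and a planar membrane in $\R^N$, Wang~\cite{Wang} proved that the
shift converges in every direction and found its behavior at large
resistance. We prove these results by a much shorter argument, based on
Duhamel's formula in the whole space.

The question comes from population genetics, where Pi\'alek and
Barton~\cite{PB} observed a delay that is logarithmic in the strength of
the barrier. Wang~\cite{Wang1} treated it rigorously on the line.
The only multidimensional proof we know is that of \cite{Wang}. It uses
self-similar barriers, an energy estimate for a Robin trace,
a classification of diffusive limits, matching at a mesoscopic scale,
an energy method on expanding intervals, and an equation for the
displacement of the wave. None of these steps is needed here.

Without a membrane, and with unit diffusion and growth rate, the front
stays within bounded distance of the sphere of radius
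\begin{equation}\label{eq:m}
 m(t)=2t-k\log t,\qquad k=\frac{N+2}{2}.
\end{equation}
This is due to Bramson~\cite{Bramson} for $N=1$ and to
G\"artner~\cite{Gartner} for $N\ge2$. PDE proofs were given by Hamel,
Nolen, Roquejoffre and Ryzhik~\cite{HNRR} and by Ducrot~\cite{Ducrot}.
For the logistic reaction, Nolen, Roquejoffre and Ryzhik~\cite{NRR}
obtained the limiting phase on the line by self-similar analysis and
matching. Roquejoffre, Rossi and Roussier-Michon~\cite{RRR} did so in
$\R^N$, and Mytnik, Roquejoffre and Ryzhik~\cite{MRR} expanded the
one-dimensional phase for small data. We do not invoke any of these
theorems. The homogeneous equation is the case of zero resistance in
our proof.

\subsection{Setting and notation}

Let $N\ge2$, $x=(x',x_N)$, $\Omega_\pm=\{\pm x_N>0\}$ and
$\Sigma=\{x_N=0\}$. For a resistance $0\le\beta<\infty$, we consider the
function $u=u^\beta$ whose restrictions $u_\pm$ to $\Omega_\pm$ solve
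\begin{equation}\label{eq:model}
 \begin{cases}
 \partial_tu_\pm=\Delta u_\pm+f(u_\pm)&\text{in }\Omega_\pm,\\
 \partial_Nu_+=\partial_Nu_-,\quad u_+-u_-=\beta\,\partial_Nu_\pm
 &\text{on }\Sigma.
 \end{cases}
\end{equation}
For $\beta=0$ this is the homogeneous equation in $\R^N$. The initial
datum $u_0\in C_c^\infty(\Omega_-)$ is fixed, with $0\le u_0\le1$ and
$u_0\not\equiv0$. We call $\Omega_-$ the donor side and $\Omega_+$ the
receiving side. Statements about $u$ at points of $\Sigma$ refer to both
traces. We always assume
\begin{equation}\tag{K}\label{K}
 \begin{gathered}
 f\in C^2([0,1]),\qquad f(0)=f(1)=0,\qquad f'(0)=1,\qquad f'(1)<0,\\
 0<f(s)\le s\quad\text{for }0<s<1.
 \end{gathered}
\end{equation}
Thus $g(s)=s-f(s)$ satisfies $0\le g(s)\le\min\{s,C_fs^2\}$ and
$|g'(s)|\le C_fs$ for some $C_f>0$.

Besides standard parabolic theory~\cite{Lieberman}, we use one classical
fact; see \cite{AW} and \cite[Section~1]{HNRR}. Under \eqref{K},
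the problem
\begin{equation}\label{eq:ode}
 U''+2U'+f(U)=0,\qquad 0\le U\le1,\qquad U(-\infty)=1,\quad U(+\infty)=0
\end{equation}
has a solution, unique up to translation. It is strictly decreasing, and
one translate, denoted by $U_*$, satisfies $U_*(z)\sim z\e^{-z}$ as
$z\to+\infty$.

We write $\Sph_+=\{\theta\in\Sph^{N-1}:\theta_N>0\}$ and
$\Gamma_\delta=\{\theta\in\Sph^{N-1}:\theta_N\ge\delta\}$. The equator
consists of the directions $(\eta,0)$ with $\eta\in\Sph^{N-2}$.
Finally, $c_N=(4\pi)^{-N/2}$, $z^+=\max\{z,0\}$, $\bar x=(x',-x_N)$ and
$\bar w(x)=w(\bar x)$.

\subsection{Phases, arrival times, and dependence on the resistance}

The five theorems below contain Theorems~1.1--1.5 of \cite{Wang} and
carry the same numbers. The first is the main one.

\begin{theorem}[Phase and arrival times]\label{thm:phase}
There are amplitudes $a_\beta(\theta)>0$, defined for $0\le\beta<\infty$
and $\theta\in\Hem$, with the following properties for every $B<\infty$.
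\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $0<\gamma<1$ there is a constant $C$ such that
$|a_\beta(\theta)-a_\beta(\tilde\theta)|\le C|\theta-\tilde\theta|^\gamma$
for all $\beta\in[0,B]$ and $\theta,\tilde\theta\in\Hem$.
\item Let $\xi_\beta=\log a_\beta$. Uniformly for $\beta\in[0,B]$,
$\theta\in\Hem$ and $y$ in bounded subsets of $\R^N$,
\begin{equation}\label{eq:wave}
 u\bigl(t,m(t)\theta+y\bigr)-U_*\bigl(\theta\cdot y-\xi_\beta(\theta)\bigr)
 \longrightarrow0\qquad(t\to\infty).
\end{equation}
\item Let $T^\beta_\upsilon(R,\theta)=\inf\{t>0:u_+(t,R\theta)\ge\upsilon\}$.
Uniformly for $\beta\in[0,B]$, $\theta\in\Hem$ and $\upsilon$ in compact
subsets of $(0,1)$,
\[
 T^\beta_\upsilon(R,\theta)-T^0_\upsilon(R,\theta)\longrightarrow
 \tau_\beta(\theta):=\frac12\log\frac{a_0(\theta)}{a_\beta(\theta)}
 \qquad(R\to\infty).
\]
\end{enumerate}
\end{theorem}

In \cite{Wang} the exponent in (i) is $1/3$, and the limits are uniform
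on each $\Gamma_\delta$ and on the equator, but are not claimed to be
uniform on $\Hem$.

\begin{theorem}[Continuity and ordering]\label{thm:order}
The functions $a_\beta(\theta)$, $\xi_\beta(\theta)$ and
$\tau_\beta(\theta)$ are continuous on $[0,\infty)\times\Hem$.
If $f$ is concave and $0\le\beta_1<\beta_2<\infty$, then
$a_{\beta_1}-a_{\beta_2}$ and $\tau_{\beta_2}-\tau_{\beta_1}$ have
positive minima on $\Hem$.
\end{theorem}

\subsection{Large resistance and directions near the equator}

Let $P$ solve the homogeneous equation in $\R^N$ with datum
$P_0=u_0+\bar u_0$. Its restriction to $\Omega_-$ is the donor density
behind an impermeable wall. Let $a_\Neu$ be the amplitude of $P$, in the
sense of \eqref{eq:wave}, and put
\[
 I_N(\theta)=\int_0^\infty\!\!\int_{\R^{N-1}}
 \e^{\theta'\cdot x'-2t}P(t,x',0)\dd x'\dd t,\qquad
 C_N(\theta)=\frac12\log\frac{a_0(\theta)}{2c_NI_N(\theta)}
 \qquad(\theta\in\Sph_+).
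\]

\begin{theorem}[Large resistance]\label{thm:strong}
On $\Sph_+$, the integral $I_N$ is finite, positive and continuous.
As $\beta\to\infty$, uniformly on each $\Gamma_\delta$ with $0<\delta\le1$,
\[
 a_\beta=2c_NI_N\frac{\log\beta}{\beta}\,(1+o(1)),\qquad
 \tau_\beta=\frac12\log\beta-\frac12\log\log\beta+C_N+o(1).
\]
\end{theorem}

\begin{theorem}[Grazing directions]\label{thm:grazing}
Let $\theta_s=(\sqrt{1-s^2}\,\eta,s)$. As $s\downarrow0$, uniformly in
$\eta\in\Sph^{N-2}$,
\begin{align*}
 I_N(\theta_s)&=4(4\pi)^{(N-2)/2}a_\Neu(\eta,0)\log(1/s)\,(1+o(1)),\\
 C_N(\theta_s)&=-\frac12\log\log(1/s)
 +\frac12\log\frac{\pi a_0(\eta,0)}{2a_\Neu(\eta,0)}+o(1).
\end{align*}
\end{theorem}

\begin{theorem}[Saturation and transition at the equator]\label{thm:sat}
As $\beta\to\infty$,
\begin{equation}\label{eq:transition}
 \sup_{\theta\in\Hem}
 \left|a_\beta(\theta)-\frac{a_\Neu(\theta)}{2+\beta\theta_N}\right|
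 \longrightarrow0.
\end{equation}
In particular, uniformly in $\eta$,
\[
 a_\beta(\eta,0)\to\frac12a_\Neu(\eta,0),\qquad
 \tau_\beta(\eta,0)\to\tau_*(\eta):=
 \frac12\log\frac{2a_0(\eta,0)}{a_\Neu(\eta,0)}.
\]
The pair $(a_\beta(\theta_s),\tau_\beta(\theta_s))$ tends to $(0,+\infty)$
if first $\beta\to\infty$ and then $s\downarrow0$, and to
$(\frac12a_\Neu(\eta,0),\tau_*(\eta))$ in the opposite order.
If $f$ is concave, then $\tau_\beta(\eta,0)$ is strictly increasing in
$\beta$ and $0<\tau_*(\eta)<\frac12\log2$.
\end{theorem}

Formula \eqref{eq:transition} gives the angular scale and the limiting
profile asked for in \cite[Section~11]{Wang}: if $\beta\to\infty$,
$\theta\to(\eta,0)$ and $\beta\theta_N\to b<\infty$, then
$\tau_\beta(\theta)\to\tau_*(\eta)+\frac12\log(1+b/2)$.

\subsection{Outline of the proof}

We extend $u_+$ to a bounded solution of $v_t=\Delta v+v+\mu$ in the
whole space, where the signed source $\mu$ contains the initial datum
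and the nonlinear term. Let $z$ be the signed distance from the plane
$\theta\cdot x=m(t)$. We subtract Duhamel's formula for $\e^zv$ at $z$
and at $-z$. The value at $-z$ is bounded, and the difference of the two
heat kernels vanishes on the plane, near which the absorption is
concentrated. As a result, the times after $t/2$ contribute $O(1)$, and
the earlier times contribute $z$ times a moment of $\mu$. Every limit
$w$ of $u$ in the moving frame therefore satisfies $\e^zw=az^+ +O(1)$.
Two explicit barriers show that such a $w$ is the wave $U_*(z-\log a)$.
This proves Theorem~\ref{thm:phase} in
Sections~\ref{sec:tools}--\ref{sec:wave}. The other theorems are
deduced in Sections~\ref{sec:order}--\ref{sec:equator}.

Several ingredients have earlier sources. The extension is Kelvin's
method of images, in the form given by Bobrowski and Ratajczyk~\cite{BR}
for Lejay's snapping-out Brownian motion~\cite{Lejay}; the equivalent
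heat kernel appears in \cite{Wang1}. Approximating the leading edge by
a Dirichlet problem is the central idea of \cite{HNRR}, and our
reflection identity is an exact form of it. Identities relating
exponential moments to the nonlinear term were developed by Berestycki,
Brunet and Derrida~\cite{BBD} and by Brunet~\cite{Brunet}. The amplitude
is a first moment, as in \cite{Wang}; this moment is the analogue of the
derivative martingale~\cite{LS,SBM}. Passing to an entire solution and
applying a Liouville theorem follows \cite{HNRR,BH}, and we prove our
Liouville lemma by the monotone method of \cite{AW}. From
\cite{Wang,Wang1} we take the cooperative system of
Section~\ref{sec:order}, the even extension of $u_+$ with its surface
source, and the use of a shifted moment balance in
Section~\ref{sec:strong}. Each of these is proved below in the form
we need.

\section{Comparison, images, and reflection}\label{sec:tools}

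For a unit vector $\theta$ we write
\[
 \ell=\ell(t,x)=\theta\cdot x-2t.
\]
The heat kernel in $\R^n$ is $G^n_t$, and $G_t=G^N_t$. Constants $C,c>0$
depend on $N$, $f$ and $u_0$. They may also depend on $B$ or $\delta$
when $\beta\le B$ or $\theta\in\Gamma_\delta$ is assumed, but never on
$\beta$ or $\theta$ themselves.

\subsection{Comparison and Gaussian bounds}

Solutions of \eqref{eq:model} are understood to take values in $[0,1]$
and to lie in $W^{2,1}_{p,\mathrm{loc}}$ on each closed half-space, for
all finite $p$. The even and odd parts in $x_N$ satisfy a Neumann and a
Robin problem (Dirichlet if $\beta=0$) with Lipschitz coupling. Standard
theory thus provides $u$ and shows that it is classical up to $\Sigma$.
The comparison principle follows by testing the equation for a
difference $w$ of solutions against $w^+\e^{-|x|}$: the interface term
is dissipative, and Gronwall's lemma applies.

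A solution of the homogeneous equation that is even in $x_N$ solves
\eqref{eq:model} for every $\beta$. Hence $u\le P\le\e^tG_t*P_0$.
Completing the square gives
\begin{equation}\label{eq:tilt}
 \e^{\ell(t,x)}\,\e^{t-s}G_{t-s}(x-y)
 =G_{t-s}\bigl((x-2t\theta)-(y-2s\theta)\bigr)\,\e^{\ell(s,y)}.
\end{equation}
Since $\e^{\theta\cdot y}P_0(y)\le CG_1(y)$, we obtain for every unit
vector $\theta$
\begin{equation}\label{eq:gauss}
 0\le u\le P\le C\e^{-\ell}G_{t+1}(x-2t\theta).
\end{equation}
In particular, $P\le C\e^{-\ell}$ and $P\le C\e^{2t-|x|}$.

Let $J=-\partial_Nu_\pm$ be the flux through $\Sigma$, and let
$d=\bar u-u$ in $\Omega_+$. The interface conditions give
\begin{equation}\label{eq:d}
 d=\beta J,\qquad\partial_Nd=2J\qquad\text{on }\Sigma.
\end{equation}
The function $d$ solves a linear equation with bounded coefficient, with
boundary condition $\beta\partial_Nd=2d$ and datum $\bar u_0$. By the
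strong maximum principle and Hopf's lemma, $d>0$ in $\Omega_+$ and $J>0$
for $t>0$. The even extension $Q(t,x)=u_+(t,x',|x_N|)$ satisfies
\begin{equation}\label{eq:Q}
 Q_t=\Delta Q+Q-g(Q)+2J\delta_\Sigma,\qquad Q(0,\cdot)=0,
\end{equation}
where $\delta_\Sigma$ is surface measure on $\Sigma$. Thus $0<Q\le P$
for $t>0$.

\subsection{Removal of the interface}

For $\beta>0$ put $\kappa=2/\beta$. Given a function $w$ on
$\R^N\setminus\Sigma$, let $\E w=w$ in $\Omega_+$ and
\[
 \E w(x)=\bar w(x)+\int_0^{-x_N}\kappa\e^{-\kappa r}(w-\bar w)(x+re_N)\dd r
 \qquad(x\in\Omega_-).
\]
For $\beta=0$, let $\E$ be the identity. In both cases set
$\M\varphi(y)=\int_0^\infty\e^{-r}\varphi(y-\frac12\beta re_N)\dd r$.

\begin{lemma}[Images]\label{lem:image}
Let $0\le\beta<\infty$ and $\theta\in\Hem$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $v=\E u$ satisfies $v_t=\Delta v+v-\E g(u)$ in
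$(0,\infty)\times\R^N$.
\item If $0\le w\le\Psi(\theta\cdot x)$ with $\Psi$ nonincreasing, then
$|\E w|\le2\Psi(\theta\cdot x)$.
\item If $0\le w\le W$, where $W=\overline W$, and $\varphi\ge0$, then
$\int\varphi\,|\E w|\le\int(\varphi+\M\varphi)W$. For $\varphi$ of any
sign with $\int(|\varphi|+\M|\varphi|)W<\infty$,
\[
 \int_{\R^N}\varphi\,\E w=\int_{\Omega_+}\varphi w
 +\int_{\Omega_-}\bigl[\varphi\bar w+(\M\varphi)(w-\bar w)\bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\beta>0$. Suppressing $(t,x')$, we have for $\rho>0$
\[
 v(-\rho)=u_+(\rho)+F(\rho),\qquad
 F(\rho)=\int_0^\rho\kappa\e^{-\kappa r}d(\rho-r)\dd r.
\]
By \eqref{eq:d}, $F(0)=0$ and $F'(0)=\kappa d(0)=2J$. So $v$ is
continuous across $\Sigma$, and $\partial_Nv=-J$ from both sides.
Moreover,
\[
 F''(\rho)=\kappa\e^{-\kappa\rho}\bigl(d'(0)-\kappa d(0)\bigr)
 +\int_0^\rho\kappa\e^{-\kappa r}d''(\rho-r)\dd r,
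\]
and the first term vanishes by \eqref{eq:d}. Hence
$(\partial_t-\Delta)v=\E f(u)$, which is (i). The value $\E w(x)$
involves $w$ only at points $x+re_N$ with $r\ge0$, and this gives (ii).
Part (iii) follows from Fubini's theorem and $|w-\bar w|\le W$.
\end{proof}

The lemma also applies to $\bar u$, which solves \eqref{eq:model} and
is bounded by $P$.

\begin{lemma}[Compactness]\label{lem:compact}
The functions $u_\pm^\beta$ are bounded in $W^{2,1}_p$ on unit cubes of
$[0,\infty)\times\overline{\Omega_\pm}$, uniformly in the cube and in
$\beta$, for each finite $p$. Set $u^\infty_-=P$ and $u^\infty_+=0$.
If $\beta\to\beta_0\in[0,\infty]$, then $u^\beta_\pm\to u^{\beta_0}_\pm$
locally uniformly on $[0,\infty)\times\overline{\Omega_\pm}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:image}, $\E u$ and $\E\bar u$ are bounded by $2$ and
solve heat equations in $\R^N$ with right-hand sides bounded by $2$.
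Their data are bounded in $C^2$, since $\E u_0$ is an average of
translates of $u_0$ and $\E\bar u_0=P_0-\E u_0$. The parabolic $L^p$
estimates give the first claim. Subsequences therefore converge locally
uniformly, together with their spatial gradients. Every limit solves the
problem with resistance $\beta_0$, or the two Neumann problems if
$\beta_0=\infty$, and uniqueness identifies it.
\end{proof}

\subsection{The reflection identity}

The bounded functions $w=P$, $v$, $Q$ satisfy Duhamel's formula
\[
 w(t,x)=\int_{s<t}\e^{t-s}G_{t-s}(x-y)\dd\mu(s,y),
\]
where the measure $\mu$ on $[0,\infty)\times\R^N$ is, respectively,
\[
 \mu_P=P_0\,\delta_{s=0}-g(P),\qquad
 \mu_v=\E u_0\,\delta_{s=0}-\E g(u),\qquad
 \mu_Q=2J\delta_\Sigma-g(Q).
\]
For $\theta\in\Hem$, the function $(1+|\ell|)\e^\ell$ is integrable
against these measures over bounded time intervals, by \eqref{eq:gauss}
and Lemma~\ref{lem:image}(iii). Integration of \eqref{eq:tilt} in $x$
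then gives
\begin{equation}\label{eq:balance}
 \int_{\R^N}\chi(\ell)\e^\ell w(t,x)\dd x
 =\int_{s<t}\chi(\ell)\e^\ell\dd\mu
 \qquad\text{for every affine function }\chi.
\end{equation}

\begin{lemma}[Reflection]\label{lem:reflect}
Let $t>0$, $A\in\R$ and $x=(2t-A+z)\theta+\zeta$, with $z\ge0$ and
$\zeta\perp\theta$. Write $h=\ell(s,y)+A$, and let $y^\perp$ be the
projection of $y$ on $\theta^\perp$. Then
\begin{equation}\label{eq:reflect}
 \e^zw(t,x)=\e^{-z}w(t,x-2z\theta)
 +\int_{s<t}K_{t-s}(z,h,\zeta-y^\perp)\,\e^h\dd\mu(s,y),
\end{equation}
where
\begin{equation}\label{eq:kernel}
 \begin{aligned}
 K_r(z,h,\zeta)&=\bigl[G^1_r(z-h)-G^1_r(z+h)\bigr]G^{N-1}_r(\zeta)\\
 &=\frac{c_Nzh}{2r^k}\int_{-1}^1
 \exp\Bigl(-\frac{z^2+2\sigma zh+h^2+|\zeta|^2}{4r}\Bigr)\dd\sigma.
 \end{aligned}
\end{equation}
The following bounds hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $hK_r\ge0$ and $|K_r|\le c_Nr^{-k}z|h|$.
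\item A part of $\mu$ whose density is at most $\Psi(h)$ in modulus
contributes at most $\int_\R|h|\e^h\Psi(h)\dd h$ in modulus to
\eqref{eq:reflect}.
\item The contribution of a part of $\mu$ with density in $[-1,0]$ is
bounded above by $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tilt}, for every real $z$,
\[
 \e^zw(t,x)=\int_{s<t}G^1_{t-s}(z-h)\,G^{N-1}_{t-s}(\zeta-y^\perp)\,\e^h\dd\mu.
\]
Subtracting the same formula at $-z$ gives \eqref{eq:reflect}.
The second line of \eqref{eq:kernel} comes from
$2\sinh b=b\int_{-1}^1\e^{-\sigma b}\dd\sigma$, and it implies (a).
The Green function of the half-line is
\[
 \int_0^\infty\!\!\int_{\theta^\perp}|K_r(z,h,\zeta)|\dd\zeta\dd r
 =\min\{z,|h|\},
\]
which proves (b). In (c), the region $h\ge0$ contributes a nonpositive
amount, and the region $h<0$ at most $\int_{-\infty}^0|h|\e^h\dd h=1$.
\end{proof}

\section{The amplitude and the leading edge}\label{sec:edge}

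In this section $\theta\in\Hem$ and $0\le\beta\le B$.

\subsection{Moments of the source}

Take $A=k\log t$ in Lemma~\ref{lem:reflect}, so that
$z=\theta\cdot x-m(t)$ and $\e^h=t^k\e^\ell$. Applying (a) to the initial
part of $\mu_P$ and (c) to the rest, we get
\begin{equation}\label{eq:crude}
 \e^zP(t,x)\le2+Cz\log t\qquad(t\ge2,\ z\ge0).
\end{equation}
The logarithm will be removed in Proposition~\ref{prop:edge}. It does no
harm in estimating the source against the weight
\[
 \varrho(t,x)=(1+|\ell|)\bigl(1+\sqrt t+|x-2t\theta|\bigr)\e^\ell.
\]
The next lemma allows a general $A$ for use in Section~\ref{sec:strong}.

\begin{lemma}\label{lem:slice}
Fix $t\ge2$ and $A\ge k\log t$. Suppose that $0\le w\le P(t,\cdot)$ and
that $\e^zw\le C_0A(1+z)$ wherever $z=\ell+A\ge0$. Then, with $C$
depending also on $C_0$,
\[
 \int\varrho\,w^2\dd x\le CA^{N+3}\e^{-A}t^{N/2},\qquad
 \int\e^\ell w\dd x\le CA^{N+2}\e^{-A}t^{(N+1)/2}.
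\]
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, the region $|x-2t\theta|>A\sqrt t$ contributes at
most $Ct\e^{-cA^2}\le Ct\e^{-A}$ to either integral. In the remaining
ball, $\varrho\le CA^2\sqrt t\,\e^{-A}(1+|z|)\e^z$, and each section
with fixed $z$ has measure at most $C(A\sqrt t)^{N-1}$. Using $w\le1$
for $z<0$, we have $\int_\R(1+|z|)\e^z\sup w^2\dd z\le CA^2$, the
supremum being over the section. This proves the first bound. For the
second, the ball has volume $C(A\sqrt t)^N$, and
$\e^\ell w\le CA^2\sqrt t\,\e^{-A}$ in it.
\end{proof}

By \eqref{eq:crude}, the lemma applies to $P$ with $A=k\log t$:
\begin{equation}\label{eq:Pmom}
 \int\varrho P^2\dd x\le Ct^{-1}\log^{N+3}t,\qquad
 \int\e^\ell P\dd x\le Ct^{-1/2}\log^{N+2}t\qquad(t\ge2).
\end{equation}

\begin{lemma}[Moments]\label{lem:mom}
For $\mu=\mu_P$ or $\mu_v$, and $T\ge1$,
\begin{equation}\label{eq:mom}
 \int_{s\le T}\varrho\dd|\mu|+\sqrt T\int_{s>T}(1+|\ell|)\e^\ell\dd|\mu|
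 \le C\log^{N+4}(2T),\qquad \int\e^\ell\dd\mu=0.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\e^\ell$ and $(1+|\ell|)\e^\ell$ increase with $\ell$, and
$\theta_N\ge0$. Therefore $\M\e^\ell\le\e^\ell$ and
$\M\varrho\le(1+B)\varrho$. By Lemma~\ref{lem:image}(iii), at each time
\[
 \int\varrho\,|\E g(u)|\le C\int\varrho P^2,\qquad
 \int\e^\ell|v|\le2\int\e^\ell P,
\]
and likewise $\int\varrho(0,\cdot)|\E u_0|\le C$. The inequality in
\eqref{eq:mom} follows by integrating \eqref{eq:Pmom} in time, using
\eqref{eq:gauss} for $s\le2$ and $(1+|\ell|)\e^\ell\le s^{-1/2}\varrho$
for $s>T$. For the equality, let $t\to\infty$ in \eqref{eq:balance} with
$\chi=1$.
\end{proof}

\subsection{Definition and continuity of the amplitude}\label{sec:amp}

We define
\begin{equation}\label{eq:a}
 a_\beta(\theta)=c_N\int\ell\,\e^\ell\dd\mu_v,\qquad
 a_\Neu(\theta)=c_N\int\ell\,\e^\ell\dd\mu_P.
\end{equation}
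The measures do not depend on $\theta$. The derivative of $\ell\e^\ell$
with respect to $\theta$, along a unit vector $n\perp\theta$, is
$(n\cdot y)(1+\ell)\e^\ell$, whose modulus is at most $\varrho$. Split
\eqref{eq:a} at $s=T$, and integrate the derivative of the first part
along a shortest arc in $\Hem$. Then \eqref{eq:mom} gives
\[
 |a_\beta(\theta)-a_\beta(\tilde\theta)|
 \le C\bigl(|\theta-\tilde\theta|+T^{-1/2}\bigr)\log^{N+4}(2T).
\]
The choice $T=4|\theta-\tilde\theta|^{-2}$ proves
Theorem~\ref{thm:phase}(i). The same bound holds for $a_\Neu$.

Put $\lambda=2/(2+\beta\theta_N)\in(0,1]$. Since
$\M(\ell\e^\ell)=\lambda(\ell-1+\lambda)\e^\ell$,
Lemma~\ref{lem:image}(iii) turns \eqref{eq:a} into
\begin{equation}\label{eq:psi}
 \begin{gathered}
 a_\beta(\theta)=c_N\int\psi(0,y)u_0(y)\dd y-c_N\iint\psi\,g(u)\dd y\dd s,\\
 \psi=\begin{cases}
 \lambda(\ell-1+\lambda)\e^\ell&\text{in }\Omega_-,\\
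 \ell\e^\ell+(1-\lambda)(\bar\ell+\lambda)\e^{\bar\ell}&\text{in }\Omega_+.
 \end{cases}
 \end{gathered}
\end{equation}
Here $|\psi|\le2(1+|\ell|)\e^\ell$ and $g(u)\le C_fP^2$ for all $\beta$.
By \eqref{eq:Pmom} and \eqref{eq:gauss}, the double integral has small
tails outside large compact sets, uniformly in $\theta\in\Hem$ and
$\beta\in[0,\infty)$. Lemma~\ref{lem:compact} now shows that
$a_\beta(\theta)$ is jointly continuous on $[0,\infty)\times\Hem$.

\subsection{The leading-edge estimate}

\begin{proposition}[Leading edge]\label{prop:edge}
Let $t\ge2$ and $x=(m(t)+z)\theta+\zeta$, with $z\in\R$ and
$\zeta\perp\theta$. For $(w,a)=(v,a_\beta(\theta))$ and for
$(w,a)=(P,a_\Neu(\theta))$,
\begin{equation}\label{eq:edge}
 \Bigl|\e^zw(t,x)-a\,z^+\e^{-(z^2+|\zeta|^2)/(4t)}\Bigr|
 \le C\bigl(1+z^+t^{-1/3}\bigr).
\end{equation}
The estimate holds for $(w,a)=(u,a_\beta(\theta))$ on the receiving
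side, and on both sides if $\theta_N=0$.
\end{proposition}

\begin{proof}
Since $|w|\le2$, we may assume $z\ge0$. Use \eqref{eq:reflect} with
$A=k\log t$. Its first term is bounded by $2$. We split the integral
at $s=t/2$.

\emph{Early times.} By \eqref{eq:kernel} and $\e^h=t^k\e^\ell$, the part
$s\le t/2$ equals $c_Nz\int_{s\le t/2}h\,\omega\,\e^\ell\dd\mu$, where
\[
 \omega=\frac12\Bigl(\frac t{t-s}\Bigr)^k\int_{-1}^1
 \exp\Bigl(-\frac{|p_\sigma|^2}{4(t-s)}\Bigr)\dd\sigma,\qquad
 p_\sigma=\bigl(z+\sigma h,\ \sqrt{1-\sigma^2}\,h,\ \zeta-y^\perp\bigr).
\]
The vector $p_\sigma$ lies within $|h|+|y^\perp|$ of $(z,0,\zeta)$.
The derivatives of $\e^{-|p|^2/(4r)}$ in $p$ and in $r$ are bounded by
$r^{-1/2}$ and $r^{-1}$. With $\omega_0=\e^{-(z^2+|\zeta|^2)/(4t)}$,
it follows that
\[
 |\omega-\omega_0|\le C\,\frac{|h|+|y^\perp|+\sqrt s}{\sqrt t},
 \qquad\text{so}\qquad
 |h|\,|\omega-\omega_0|\,\e^\ell\le\frac{C\log^2t}{\sqrt t}\,\varrho(s,y).
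\]
By Lemma~\ref{lem:mom}, we may replace $\omega$ by $\omega_0$ and then
extend the integral to all $s\ge0$, at a total cost
$O(zt^{-1/2}\log^{N+6}t)$. Because $\int\e^\ell\dd\mu=0$, the early part is
\[
 c_Nz\,\omega_0\int(\ell+k\log t)\e^\ell\dd\mu+O(zt^{-1/3})
 =az\,\omega_0+O(zt^{-1/3}).
\]

\emph{Late times.} For $w=P$, the part $t/2<s<t$ is at most $1$, by
Lemma~\ref{lem:reflect}(c). Adding the early part, and using
\eqref{eq:gauss} for $1\le t\le2$, we obtain
\begin{equation}\label{eq:sharp}
 P(t,x)\le C(1+z)\e^{-z}\qquad\bigl(t\ge1,\ z=\theta\cdot x-m(t)\ge0\bigr).
\end{equation}
For $t/2<s<t$, the variable $h$ differs from $\theta\cdot y-m(s)$ by at
most $k\log2$. By \eqref{eq:sharp}, $g(P)$ and $g(u)$ are then bounded by
$\Psi(h)=C\e^{-3h^+/2}$. Lemma~\ref{lem:image}(ii) gives
$|\E g(u)|\le2\Psi(h)$. Since $\int|h|\e^h\Psi\dd h<\infty$,
Lemma~\ref{lem:reflect}(b) shows that the late part is $O(1)$ for both
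$P$ and $v$. This proves \eqref{eq:edge}.

Finally, $v=u_+$ on $\overline{\Omega_+}$. Lemma~\ref{lem:mom} and the
argument above apply equally to $\E\bar u$. If $\theta_N=0$, then
$\psi=\ell\e^\ell$ is independent of $y_N$, so \eqref{eq:psi} assigns the
same amplitude to $u$ and $\bar u$. This gives the estimate on the donor
side.
\end{proof}

\subsection{Positivity of the amplitude}

We first recover the amplitude from a positive integral.

\begin{lemma}\label{lem:limit}
Fix $\beta$, $\theta$ and $A\in\R$, and let $\chi(\ell)$ be $\ell+A$ or
$(\ell+A)^+$. As $t\to\infty$, the integral
$c_N\int\chi(\ell)\e^\ell w\dd x$ tends to $a_\beta(\theta)$ for $w=u$
and $w=Q$, and to $a_\Neu(\theta)$ for $w=P$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, we may restrict the integral to the ball
$\mathcal B_t=\{|x-2t\theta|\le\sqrt t\log t\}$. If $\theta_N>0$, this
ball lies in $\Omega_+$ for large $t$. If $\theta_N=0$, then $z$ and
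$|\zeta|$ are even in $x_N$. In both cases Proposition~\ref{prop:edge}
gives, with $a$ the claimed limit,
\begin{equation}\label{eq:ball}
 \e^\ell w=t^{-k}\Bigl[a\,z^+\e^{-(z^2+|\zeta|^2)/(4t)}+O(t^{1/6}\log t)\Bigr]
 \qquad\text{in }\mathcal B_t.
\end{equation}
In $\mathcal B_t$ we have $\chi(\ell)=O(\sqrt t\log t)$, and
$\chi(\ell)=z+O(\log t)$ where $z\ge0$. The ball has volume
$Ct^{k-1}\log^Nt$, so the error terms integrate to
$O(t^{-1/3}\log^{N+2}t)$. It remains to note that
$c_Nt^{-k}\int(z^+)^2\e^{-(z^2+|\zeta|^2)/(4t)}\dd z\dd\zeta=1$.
\end{proof}

All our lower bounds come from the function
\[
 \phi(r)=r-2+2\e^{-r/2}\quad(r\ge0),\qquad\phi(r)=0\quad(r\le0).
\]
It is of class $C^{1,1}$. For $r>0$ we have $\phi>0$,
$\phi''=\frac12\e^{-r/2}$ and $(r+r^2)\e^{-r/2}\le3$. Hence
\begin{equation}\label{eq:phi}
 r-2\le\phi(r)\le r^+,\qquad \e^{-r}(\phi+\phi^2)\le6\phi''.
\end{equation}

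\begin{lemma}[A monotone moment]\label{lem:mono}
Let $w$ be continuous, with $0\le w\le P$ and
\[
 w_t\ge\Delta w+w-\Lambda\e^{-\ell}w+\nu
\]
in the sense of distributions, where $\Lambda>0$ and $\nu\ge0$ is a
measure. Put $A=-\log(6\Lambda)$ and
$\Phi(t)=\int\phi(\ell+A)\e^\ell w\dd x$. Then
\[
 \Phi(t)\ge\Phi(t_0)+\int_{t_0<s<t}\phi(\ell+A)\e^\ell\dd\nu
 \qquad(0\le t_0<t).
\]
In particular, if $w(t_0,\cdot)>0$ for some $t_0$, then
$\liminf_{t\to\infty}\int(\ell+A)^+\e^\ell w\dd x>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} and the choice of $A$,
\[
 (\partial_t+\Delta+1)\bigl[\phi(\ell+A)\e^\ell\bigr]
 =\phi''(\ell+A)\e^\ell\ge\Lambda\e^{-\ell}\,\phi(\ell+A)\e^\ell.
\]
Test the inequality for $w$ against $\phi(\ell+A)\e^\ell$. This is
justified by mollifying $\phi$ and inserting a spatial cutoff, which
\eqref{eq:gauss} allows us to remove.
\end{proof}

We have $g(Q)\le C_fPQ\le C\e^{-\ell}Q$, and $Q>0$ for $t>0$. By
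\eqref{eq:Q}, Lemma~\ref{lem:mono} applies to $Q$, and
Lemma~\ref{lem:limit} yields $a_\beta(\theta)>0$ on $\Hem$. In the same
way $a_\Neu>0$. Together with Section~\ref{sec:amp}, this proves the
continuity statement of Theorem~\ref{thm:order}.

\section{Convergence to the wave and arrival times}\label{sec:wave}

\subsection{Entire solutions with a given leading edge}

\begin{lemma}[Liouville property]\label{lem:liouville}
Let $w$ solve \eqref{eq:model} for all $t\in\R$, and assume that
$\beta=0$ or $\theta_N=0$. If $|\e^\ell w-a\ell^+|\le C_0$ for some
$a,C_0>0$, then $w=U_*(\ell-\log a)$.
\end{lemma}

\begin{proof}
Choose $A>\max\{1,C_0,C_0/a\}$ with $\e^A\ge6C_fa$, and set
\[
 W_-(z)=a\,\phi(z-A)\e^{-z},\qquad
 W_+(z)=\min\bigl\{1,(az^++A)\e^{-z}\bigr\}.
\]
The hypothesis gives $W_-(\ell)\le w\le W_+(\ell)$ at all times.
By \eqref{eq:phi},
\[
 W_-''+2W_-'+f(W_-)\ge a\,\phi''(z-A)\e^{-z}-C_fW_-^2\ge0.
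\]
Thus $W_-$ is a subsolution of $V_t=V_{zz}+2V_z+f(V)$. The function
$W_+$ is a supersolution, because it equals $1$ near $(-\infty,0]$, the
function $(az+A)\e^{-z}$ solves $W''+2W'+W=0$, and $f(s)\le s$.

Let $V_\pm$ solve this equation with data $W_\pm$. By comparison, $V_-$
is nondecreasing in $t$, $V_+$ is nonincreasing, and both lie between
$W_-$ and $W_+$. So each converges as $t\to\infty$ to a solution $W$ of
$W''+2W'+f(W)=0$ with $0\le W\le1$, $W'$ bounded, and $W\sim az\e^{-z}$
at $+\infty$. The function $\e^{2z}W'$ is nonincreasing and vanishes at
$-\infty$, so $W'\le0$. Hence $W(-\infty)$ is a positive zero of $f$,
that is, $1$. Thus $W$ solves \eqref{eq:ode}, and its tail forces
$W=U_*(\cdot-\log a)$.

For any $t_0$, the functions $V_\pm(t-t_0,\ell(t,x))$ solve
\eqref{eq:model}, since they do not depend on $x_N$ when $\beta>0$.
Therefore $V_-(t-t_0,\ell)\le w\le V_+(t-t_0,\ell)$ for $t\ge t_0$.
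Let $t_0\to-\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:phase}(ii)}

Let $t_n\to\infty$, $\beta_n\to\beta\in[0,B]$ and $\theta_n\to\theta$ in
$\Hem$. Put $x_n=m(t_n)\theta_n$ and $a=a_\beta(\theta)$. The phase is
jointly continuous, so it suffices to show that along a subsequence
\[
 u^{\beta_n}(t_n,x_n+y)\longrightarrow U_*(\theta\cdot y-\log a)
 \qquad\text{locally uniformly in }y.
\]
We may assume that $\operatorname{dist}(x_n,\Sigma)$ either tends to
infinity or stays bounded. In the second case $\theta_n$ is within
$O(1/t_n)$ of the equator. Replacing it by the nearest equatorial
direction moves $x_n$ by $O(1)e_N+o(1)$, and $\theta\cdot e_N=0$. So in
that case we may assume that every $\theta_n$ is equatorial.

By Lemma~\ref{lem:compact}, a subsequence of $u^{\beta_n}(t_n+s,x_n+y)$
converges locally uniformly, on each side, to a function $w(s,y)$
defined for all $s\in\R$. In the first case $w$ solves the homogeneous
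equation. In the second it solves \eqref{eq:model}, and $\theta_N=0$.
In both cases Proposition~\ref{prop:edge} applies at $(t_n+s,x_n+y)$ for
large $n$. There $\zeta$ is bounded and
\[
 z=\theta_n\cdot y+m(t_n)-m(t_n+s)\longrightarrow\ell(s,y).
\]
Hence $|\e^\ell w-a\ell^+|\le C$, and Lemma~\ref{lem:liouville} gives
$w(0,y)=U_*(\theta\cdot y-\log a)$. \qed

The same argument shows that $a_\Neu$, as defined in \eqref{eq:a}, is
the amplitude of $P$.

\subsection{Proof of Theorem~\ref{thm:phase}(iii)}

Write $T=T_\upsilon^\beta(R,\theta)$ and
$z_*=\xi_\beta(\theta)+U_*^{-1}(\upsilon)$. The number $z_*$ is bounded,
and every estimate below is uniform in $\beta$, $\theta$ and $\upsilon$.
Let $t_R$ be the large solution of $R-m(t_R)=z_*-1$. By \eqref{eq:wave},
$u_+(t_R,R\theta)>\upsilon$ for large $R$. Thus $T\le t_R$ and
$u_+(T,R\theta)=\upsilon$. The bound $P\le C\e^{2t-|x|}$ shows that
$T\to\infty$. Since $m$ is eventually increasing, $R-m(T)\ge z_*-1$.
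By \eqref{eq:sharp}, $R-m(T)$ is also bounded above. We may therefore
apply \eqref{eq:wave} at time $T$ and invert $U_*$, which gives
$R-m(T)=z_*+o(1)$. Subtracting the same relation for $\beta=0$ yields
\[
 m(T^\beta_\upsilon)-m(T^0_\upsilon)=\xi_0(\theta)-\xi_\beta(\theta)+o(1).
\]
As $m'(t)\to2$, the proof of Theorem~\ref{thm:phase} is complete. \qed

\section{Ordering in the resistance}\label{sec:order}

We finish the proof of Theorem~\ref{thm:order}, starting from the
cooperative system of \cite[Section~6.2]{Wang}. Let $f$ be concave, and
let the subscript $i$ refer to the resistance $\beta_i$. Let $S$ and $D$
be the even and odd parts of $u_1-u_2$ in $x_N$. In $\Omega_+$,
\[
 S_t=\Delta S+b_+S+b_-D,\qquad D_t=\Delta D+b_-S+b_+D,
\]
where
\[
 b_\pm=\frac12\int_0^1\bigl[f'(w_\sigma)\pm f'(\bar w_\sigma)\bigr]\dd\sigma,
 \qquad w_\sigma=\sigma u_1+(1-\sigma)u_2.
\]
We have $w_\sigma<\bar w_\sigma$ in $\Omega_+$, so concavity gives
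$b_-\ge0$. Since $2D=d_2-d_1$, the interface conditions and \eqref{eq:d}
give
\[
 \partial_NS=0,\qquad
 2D-\beta_2\,\partial_ND=(\beta_2-\beta_1)J_1>0\qquad\text{on }\Sigma.
\]
The initial data vanish. The maximum principle for cooperative systems
gives $S,D\ge0$ in $\Omega_+$. The strong maximum principle and the
boundary inequality then give $D>0$ for $t>0$.

Suppose that $S\equiv0$. Then $b_-\equiv0$, so $f'(u_2)=f'(\bar u_2)$ in
$\Omega_+$, and concavity forces $f''(\bar u_2)=0$ there. The values of
$\bar u_2$ on $(0,\infty)\times\Omega_+$ cover the interval
$(0,\sup u_2)$. Hence $g(u_2)\equiv0$, which contradicts
$\int\e^\ell\dd\mu_v=0$ for $\beta=\beta_2$.

Thus $S\not\equiv0$. In the whole space, $0\le S\le P$ and
$S_t\ge\Delta S+S-C_fPS$, because $b_+\ge1-C_fP$. So $S(t_0,\cdot)>0$ for
some $t_0$, and Lemma~\ref{lem:mono} applies to $S$. Since
$Q_1-Q_2\ge S$, Lemma~\ref{lem:limit} gives
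$a_{\beta_1}(\theta)>a_{\beta_2}(\theta)$ for every $\theta\in\Hem$.
Continuity on the compact set $\Hem$ gives the two positive minima. \qed

\section{The amplitude at large resistance}\label{sec:strong}

We prove Theorem~\ref{thm:strong}. Let $\theta\in\Gamma_\delta$, let
$\beta$ be large, and put $L=\log\beta$. The constants of this section
do not involve $B$, since Lemma~\ref{lem:limit} is used only for fixed
$\beta$.

\subsection{The input through the interface}

On $\Sigma$ we have $|x-2t\theta|\ge2\delta t$, so \eqref{eq:gauss} gives
\begin{equation}\label{eq:input}
 \e^\ell P\le C\e^{-c(t+|x|)}\qquad\text{on }\Sigma.
\end{equation}
Hence $I_N$ is finite and continuous, and it is positive because $P>0$.
The surface source in \eqref{eq:Q} is $\nu=2\beta^{-1}d\,\delta_\Sigma$.
Here $0\le d\le P$, and $d\to P$ locally uniformly as $\beta\to\infty$ by
Lemma~\ref{lem:compact}. By \eqref{eq:input}, whenever $A=L+o(L)$,
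\begin{equation}\label{eq:nu}
 \int(\ell+A)\e^\ell\dd\nu=\frac{2L}\beta\bigl(I_N(\theta)+o(1)\bigr)
 \qquad\text{uniformly on }\Gamma_\delta.
\end{equation}
We bound $a_\beta/c_N$ from both sides by integrals of this form.

\subsection{The lower bound}

In $\Omega_+$, the function $u_+$ is a subsolution of $w_t=\Delta w+w$
with zero datum, and $-\partial_Nu_+\le C\beta^{-1}\e^{-\ell}$ on
$\Sigma$. Comparison with the solution $C(\beta\delta)^{-1}\e^{-\ell}$
shows that $u_+\le C\beta^{-1}\e^{-\ell}$. The same bound holds for $Q$
in $\R^N$, because $\theta_N\ge0$. So Lemma~\ref{lem:mono} applies to $Q$
with $\Lambda=C/\beta$, that is, with $A=L+O(1)$. By
Lemma~\ref{lem:limit} and \eqref{eq:phi},
\begin{equation}\label{eq:lower}
 \frac{a_\beta(\theta)}{c_N}\ge\int\phi(\ell+A)\e^\ell\dd\nu
 \ge\int(\ell+A-2)\e^\ell\dd\nu.
\end{equation}

\subsection{The upper bound}

For $t\ge2$, apply Lemma~\ref{lem:reflect} to $Q$ with the shift
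$A_t=L+k\log t$. By \eqref{eq:input},
\[
 \e^h\nu\le Ct^k\e^{-c(s+|y|)}\delta_\Sigma.
\]
By (a), the part of $\nu$ with $s\le t/2$ contributes at most $CA_tz$.
As a function of $y$, $|K_r|$ is bounded by the sum of two translates of
$G_r$, so its integral over $\Sigma$ is at most $r^{-1/2}$. The rest of
$\nu$ therefore contributes at most $Ct^{k+1/2}\e^{-ct/2}\le C$. Using
(c) for the term $-g(Q)$, we find $\e^zQ\le CA_t(1+z)$ wherever
$z=\ell+A_t\ge0$. Lemma~\ref{lem:slice} gives
\begin{equation}\label{eq:late}
 \int|\ell|\e^\ell g(Q)\dd x\le\frac C{\sqrt t}\int\varrho\,Q^2\dd x
 \le\frac C\beta\,t^{-3/2}(L+\log t)^{N+3}\qquad(t\ge2).
\end{equation}

Now set $T=L^{2N+6}$ and $A=L+(N+1)\log T$. By Lemma~\ref{lem:limit} and
\eqref{eq:balance},
\[
 \frac{a_\beta(\theta)}{c_N}=\int(\ell+A)\e^\ell\dd\nu
 +\iint(-\ell-A)\e^\ell g(Q)\dd x\dd t.
\]
For $t>T$, use $-\ell-A\le|\ell|$. By \eqref{eq:late}, this part of the
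double integral is at most $C/\beta$. For $t\le T$, use
$(-\ell-A)\e^\ell\le\e^{-A}$ and
$\int g(Q)\dd x\le\int\min\{1,C\e^{2t-|x|}\}\dd x\le C(1+t)^N$. This part
is at most $C\e^{-A}T^{N+1}=C/\beta$. Hence
\begin{equation}\label{eq:upper}
 \frac{a_\beta(\theta)}{c_N}\le\int(\ell+A)\e^\ell\dd\nu+\frac C\beta.
\end{equation}
The expansion of $a_\beta$ follows from \eqref{eq:nu}, \eqref{eq:lower}
and \eqref{eq:upper}, since $\min_{\Gamma_\delta}I_N>0$. Taking
logarithms gives that of $\tau_\beta$. \qed

\section{Directions near the equator}\label{sec:equator}

\subsection{Proof of Theorem~\ref{thm:grazing}}

Let $\theta=(\eta,0)$, so that $\ell=\eta\cdot x'-2t$, and put
$\alpha=1-\sqrt{1-s^2}\in[s^2/2,s^2]$. Then
\[
 I_N(\theta_s)=\int_0^\infty F(t)\dd t,\qquad
 F(t)=\e^{-2\alpha t}\int_\Sigma\e^{-\alpha\ell}\,\e^\ell P\dd x'.
\]
Estimate \eqref{eq:gauss} in the direction $\theta_s$ gives
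$F(t)\le CG^1_{t+1}(2ts)\le C\e^{-s^2t}$. So any fixed interval
$[0,t_0]$ contributes $O(1)$, and so does $[s^{-3},\infty)$.

For $t_0\le t\le s^{-3}$ we have $\alpha\le t^{-2/3}$. Below, $o(\cdot)$
refers to $t\to\infty$ and is uniform in $\eta$ and in $s\le t^{-1/3}$.
By \eqref{eq:gauss}, the part of the integral over
$\Sigma\setminus\mathcal B_t$ is $o(1/t)$. In $\mathcal B_t$ we have
$\e^{-\alpha\ell}=1+o(1)$, and \eqref{eq:ball} holds for $P$ uniformly
in $\eta$. Its error term integrates over $\Sigma\cap\mathcal B_t$ to
$O(t^{-4/3}\log^Nt)$. Since
\[
 t^{-k}\int_\Sigma z^+\e^{-(z^2+|\zeta|^2)/(4t)}\dd x'
 =\frac{2(4\pi)^{(N-2)/2}}t,
\]
we obtain
\[
 F(t)=\frac{\e^{-2\alpha t}}t\Bigl(2(4\pi)^{(N-2)/2}a_\Neu(\eta,0)+o(1)\Bigr).
\]
For fixed $t_0$, we have
$\int_{t_0}^{s^{-3}}t^{-1}\e^{-2\alpha t}\dd t=2\log(1/s)+O(1)$.
Divide by $\log(1/s)$, let $s\downarrow0$, and then let $t_0\to\infty$.
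This proves the formula for $I_N$. The formula for $C_N$ follows, since
$a_0$ and $a_\Neu$ are positive and continuous. \qed

\subsection{Proof of Theorem~\ref{thm:sat}}

Let $\beta\to\infty$ in \eqref{eq:psi}. The tails of the integral are
uniformly small, so Lemma~\ref{lem:compact} gives, uniformly on $\Hem$,
\[
 a_\beta(\theta)=\lambda\bigl[M_1(\theta)-(1-\lambda)M_0(\theta)\bigr]+o(1),
 \qquad M_j(\theta)=c_N\int_{y\in\Omega_-}\ell^j\e^\ell\dd\mu_P.
\]
The same tail bound shows that $M_0$ and $M_1$ are continuous on $\Hem$.
On the equator, $\ell$ and $\mu_P$ are even in $y_N$. There $M_0=0$ by
\eqref{eq:mom} and $M_1=\frac12a_\Neu$ by \eqref{eq:a}. Now
\[
 \bigl|a_\beta-\tfrac12\lambda a_\Neu\bigr|
 \le\lambda\bigl(|M_1-\tfrac12a_\Neu|+|M_0|\bigr)+o(1).
\]
The expression in parentheses is small near the equator, while
$\lambda\le1$ everywhere and $\lambda\to0$ uniformly on each
$\Gamma_\delta$. This proves \eqref{eq:transition} and the equatorial
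limits. The iterated limits follow from \eqref{eq:transition} and the
continuity of $a_\beta$ in $\theta$.

If $f$ is concave, Theorem~\ref{thm:order} shows that
$\tau_\beta(\eta,0)$ increases strictly from $\tau_0=0$, so $\tau_*>0$.
Finally, $w=P-u^0$ is positive for $t>0$ and satisfies
$w_t\ge\Delta w+w-C_fPw$. Lemmas~\ref{lem:limit} and \ref{lem:mono} give
$a_\Neu>a_0$, which means $\tau_*<\frac12\log2$. \qed

\section{Further questions}

Our modulus of continuity for $a_\beta$ misses the Lipschitz bound by a
power of a logarithm. For $\beta=0$ and the logistic reaction, the
Lipschitz bound holds by \cite{RRR}; we do not know whether it holds in
general. The error in \eqref{eq:transition} is additive, so that formula
does not determine the delay in the range $\beta^{-1}\ll\theta_N\ll1$.
Our argument also leaves open the question from \cite{Wang} of whether
the ordering in the resistance survives without concavity.

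\end{document}
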